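\documentclass[11pt]{amsart}
\usepackage[centering]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\newcommand{\g}{\mathfrak g}
\newcommand{\Nil}{\mathcal N}
\newcommand{\Fp}{\mathbf F_p}

\title{Betti numbers of restricted Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the analogue for restricted Lie algebras of Gromov's conjectural bound $2^n$ for the total Betti number of a flat $n$-manifold in characteristic $p$. The same argument gives a sharp bound for the Poincar\'e series of any finite-dimensional restricted Lie algebra in terms of the dimension of its nullcone alone.
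\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. A restricted Lie algebra $L$ over $k$ has a restricted enveloping algebra $u(L)=U(L)/(x^p-x^{[p]})$ and a nullcone $\Nil(L)=\{x\in L: x^{[p]}=0\}$. For a finite-dimensional $u(L)$-module $M$ put
\[
H^i(L,M)=\Ext^i_{u(L)}(k,M),\qquad P_{L,M}(t)=\sum_{i\ge 0}\dim H^i(L,M)\,t^i .
\]
The nullcone controls the order of growth of these Betti numbers.

\begin{theorem}[Friedlander--Parshall \cite{FP}, Jantzen \cite{Ja}]\label{known}
If $L$ is finite-dimensional, then $H^{\mathrm{even}}(L,k)$ is a finitely generated algebra of Krull dimension $\dim\Nil(L)$, and $H^*(L,M)$ is a finitely generated module over it.
\end{theorem}

\begin{definition}
We call $L$ {\bf crystallographic} if it is finitely generated as a restricted Lie algebra and its centre has finite codimension. Its {\bf rank} is the Gelfand--Kirillov dimension of $u(L)$.
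\end{definition}

These are the infinitesimal counterparts of finitely generated virtually abelian groups. The algebras of rank zero are the finite-dimensional ones. Those with $\Nil(L)=0$ correspond to the torsion-free groups, that is, to the fundamental groups of closed flat manifolds.

Gromov \cite{Gr} suggested that the total Betti number of a closed $n$-manifold of non-negative curvature, over any field, is at most $2^n$. For a flat manifold and rational coefficients this is immediate, because the cohomology embeds into that of a covering torus. The argument fails modulo a prime dividing the order of the holonomy group. The same difficulty occurs for $L$. If $u(L)$ happens to be the ordinary enveloping algebra of an $n$-dimensional Lie algebra, then the Chevalley--Eilenberg complex gives the bound $2^n$. In general the standard resolutions \cite{Ma} give estimates that depend on the codimension of the centre. Likewise, for finite-dimensional $L$ they give $P_{L,M}(t)\le \dim M\cdot(1-t)^{-\dim L}$. Theorem \ref{known} replaces the exponent by $\dim\Nil(L)$, but at the cost of a constant depending on $L$. For finite groups, a bound for the Betti numbers in terms of the sectional $p$-rank was conjectured by Guralnick and Tiep \cite{GT} and proved by Symonds \cite{Sy}.

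We show that, for given rank and dimension of the nullcone, the Poincar\'e series is largest for an abelian algebra.

\begin{theorem}\label{main}
Let $L$ be a crystallographic restricted Lie algebra of rank $n$, and let $c=\dim\Nil(L)$. For every finite-dimensional $u(L)$-module $M$ and all real $0<t<1$,
\[
P_{L,M}(t)\ \le\ \dim M\cdot\frac{(1+t)^n}{(1-t)^c}.
\]
If $c=0$, the inequality holds for all $t>0$.
\end{theorem}

The number $c$ is finite by Lemma \ref{pres}. Equality holds for $M=k$ and
\[
u(L)=k[y_1,\dots,y_n,x_1,\dots,x_c]/(x_1^p,\dots,x_c^p).
\]
The infinitesimal form of Gromov's bound follows.

\begin{theorem}\label{regular}
Let $u(L)$ have finite global dimension $n$. Assume that either
\begin{itemize}
\item[1)] $u(L)$ is finitely generated and satisfies a polynomial identity, or
\item[2)] $L$ is positively graded with finite-dimensional components, and the graded algebra $u(L)$ has polynomial growth.
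\end{itemize}
Then for all finite-dimensional modules $M$ and $M'$,
\[
\sum_i\dim\Ext^i_{u(L)}(M,M')\le 2^n\,\dim M\,\dim M'.
\]
\end{theorem}

To our knowledge both theorems are new, and we do not know a place where the question for Lie algebras was posed explicitly. They fall short of Gromov's question for flat manifolds themselves: for those we obtain the bound only under an additional hypothesis (Corollary \ref{flat}).

\section{Betti numbers of crystallographic Lie algebras}

Here we prove Theorem \ref{main}. The plan is as follows. We write $u(L)$ as a quotient of an ordinary enveloping algebra by central elements. Its cohomology is then computed by a twisted Chevalley--Eilenberg complex over a polynomial ring. After a Frobenius base change, two copies of this complex degenerate to two copies of the Koszul complex of the equations $x^{[p]}=0$. The B\'ezout number of these equations cancels exactly against the degree of the base change.

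The twisted complex is due to Shamash \cite{Sh} and Eisenbud \cite{Ei}. Working with a generic element of the Lie algebra follows Suslin, Friedlander and Bendel \cite{SFB}. Estimating cohomology by a Koszul complex that contains a regular sequence is the method used for elliptic spaces by Friedlander and Halperin \cite{FH}.

\begin{lemma}\label{fg}
A restricted subalgebra $L'$ of finite codimension in a finitely generated restricted Lie algebra $L$ is finitely generated.
\end{lemma}

\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem, $u(L)=\bigoplus u(L')m_i$ with finitely many $m_i$ and $m_1=1$. For generators $x_j$ of $L$ write $m_ix_j=\sum_l s_{ijl}m_l$. The finitely many coefficients $s_{ijl}$ lie in $u(L'')$ for some finitely generated restricted subalgebra $L''\subset L'$. Then $\bigoplus u(L'')m_i$ is a right ideal containing $1$. Hence $u(L'')=u(L')$ and $L''=L'$.
\end{proof}

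\begin{lemma}\label{pres}
Let $L$ be crystallographic of rank $n$. There are a finite-dimensional Lie subalgebra $\g\subset L$ and a subspace $V\subset\g$ of codimension $n$ with the following properties.
\begin{itemize}
\item[1)] The $p$-map restricts to a homogeneous polynomial map $V\to\g$ of degree $p$, and $\Nil(L)\subset V$.
\item[2)] The map $\xi(v)=v^p-v^{[p]}$ is a $p$-semilinear map from $V$ to the centre of $U(\g)$. It takes any basis of $V$ to a regular sequence.
\item[3)] $u(L)=U(\g)/(\xi(V))$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{fg} the centre of $L$ is a finitely generated module over the twisted polynomial ring $k[F]$, where $F$ acts as the $p$-map. Since $k$ is perfect, this ring is a principal ideal domain, so the centre is the sum of a finite-dimensional module and a free module $Z$. The algebra $u(L)$ is free of finite rank over the central polynomial ring $u(Z)$. Hence $Z$ has rank $n$. Let $y_1,\dots,y_n$ be a basis of $Z$ over $k[F]$, and let $x_1,\dots,x_m$ be a basis of a vector space complement to $Z$ in $L$.

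Let $V_s$ be the span of the $x_i$ and of the $F^ry_j$ with $r<s$. Choose $s$ so that $V_s$ contains all $[x_i,x_j]$ and all $x_i^{[p]}$. Put $V=V_s$ and $\g=V_{s+1}$. Then $[L,L]\subset V$, so $\g$ is a subalgebra. By Jacobson's formula,
\[
\Big(\sum\alpha_iv_i\Big)^{[p]}-\sum\alpha_i^pv_i^{[p]}
\]
is a homogeneous Lie polynomial of degree $p$ in the $\alpha_iv_i$. This gives the first claim of 1). Any $x\in L$ is a sum $v+w$ with $v\in V$ and $w\in F^sZ$, and $x^{[p]}=v^{[p]}+Fw\in\g\oplus F^{s+1}Z$. So $x^{[p]}=0$ forces $w=0$.

The same Lie polynomial computes $(\sum\alpha_iv_i)^p-\sum\alpha_i^pv_i^p$ in $U(\g)$, so $\xi$ is $p$-semilinear. Its values are central because $(\ad v)^p=\ad v^{[p]}$. For a basis $v_i$ of $V$, the symbols $v_i^p$ of the $\xi(v_i)$ form a regular sequence in the symmetric algebra of $\g$. This proves 2).

Finally, $U(\g)/(\xi(V))$ is spanned by the ordered monomials $\prod v_i^{e_i}\prod (F^sy_j)^{f_j}$ with $0\le e_i<p$ and $f_j\ge0$. Writing each $f_j$ in base $p$, we see that they map to the restricted Poincar\'e--Birkhoff--Witt basis of $u(L)$. This proves 3).
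\end{proof}

Now let $U$ be any augmented $k$-algebra, and let $(P,d)$ be a free resolution of $k$ over $U$. Let $\xi_1,\dots,\xi_N$ be a central regular sequence in the augmentation ideal, and put $A=U/(\xi_1,\dots,\xi_N)$. A \emph{system of homotopies} is a sum
\[
D=\sum_{j\ge0}\sigma_j,\qquad \sigma_0=d,\qquad D^2=\sum z_i\xi_i,
\]
where $\sigma_j$ is a homogeneous polynomial of degree $j$ in $z_1,\dots,z_N$ whose coefficients are $U$-linear maps $P_\bullet\to P_{\bullet+2j-1}$. We also consider systems of homotopies over $S=k[a_1,\dots,a_N]$, where $z_i=a_i^p$. For these, $\sigma_j$ may be any homogeneous polynomial of degree $pj$ in the $a_i$.

The next lemma is usually stated for commutative rings \cite{Sh,Ei}, so we include a proof.

\begin{lemma}\label{shamash}
\begin{itemize}
\item[1)] A system of homotopies $D$ over $k[z]$ exists.
\item[2)] For any $A$-module $M$, the space $\Hom_U(P,M)\otimes k[z]$, with $\deg z_i=2$ and the differential induced by $D$, has cohomology $\Ext_A^*(k,M)$.
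\item[3)] If $P$ has finite length, any two systems of homotopies over $S$ are conjugate by an operator $1+\sum_{j\ge1}\varphi_j$, where $\varphi_j$ has degree $pj$ in the $a_i$ and maps $P_\bullet$ to $P_{\bullet+2j}$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $P$ is a free resolution, every cycle of positive degree in the complex $\Hom_U(P,P)$ is a boundary.

1) Each $\xi_i$ kills $k$, so it is null-homotopic on $P$. This gives $\sigma_1$. Suppose $j\ge2$ and $D'=\sum_{i<j}\sigma_i$ has been found. The lowest term of $D'^2-\sum z_i\xi_i$ is $E=\sum_{0<i<j}\sigma_i\sigma_{j-i}$. Since $D'$ commutes with $D'^2-\sum z_i\xi_i$, the operator $E$ commutes with $d$. It has degree $2j-2>0$, so $E=-(d\sigma_j+\sigma_jd)$ for some $\sigma_j$.

2) Let $\Gamma$ be the graded dual of $k[z]$, on which the $z_i$ act by contraction. We must show that $(\Gamma\otimes A\otimes_UP,D)$ is a resolution of $k$. Let $\Lambda$ be the exterior algebra on $e_1,\dots,e_N$, and let $\partial$ be the Koszul differential $e_i\mapsto\xi_i$. With the usual sign rule, $\partial+D-\sum e_iz_i$ is a differential on $\Lambda\otimes\Gamma\otimes P$.

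Filter this complex by the homological degree in $\Gamma\otimes P$. The associated graded differential is $\partial$. Since the $\xi_i$ are a regular sequence, the projection to $\Gamma\otimes A\otimes_UP$ is a quasi-isomorphism.

Next filter it by the sum of the exterior degree in $\Lambda$ and the polynomial degree in $\Gamma$. The associated graded differential is $d-\sum e_iz_i$. The complex $(\Lambda\otimes\Gamma,\sum e_iz_i)$ is dual to the Koszul resolution of $k$ over $k[z]$. So all graded pieces except the bottom one, $P$, are acyclic, and the inclusion of $P$ is also a quasi-isomorphism. Both filtrations are finite in each degree, and the claim follows.

3) Suppose two systems $\sum\sigma_i$ and $\sum\sigma'_i$ agree for $i<j$. Then $\sigma_j-\sigma_j'$ is a cycle of degree $2j-1$, so it equals $d\varphi-\varphi d$, with $\varphi$ of degree $pj$ in the $a_i$. Conjugating the first system by $1+\varphi$ makes them agree for $i\le j$. The process stops because $P$ has finite length.
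\end{proof}

The main step is the following estimate.

\begin{proposition}\label{key}
In the notation of Lemma \ref{pres}, let $W\subset V$ be a subspace with $W\cap\Nil(L)=0$. Put $A=U(\g)/(\xi(W))$ and $r=\dim\g-\dim W$. For every finite-dimensional $A$-module $M$ and all $t>0$,
\[
\sum_i\dim\Ext^i_A(k,M)\,t^i\le\dim M\cdot(1+t)^r .
\]
\end{proposition}

\begin{proof}
Let $w_1,\dots,w_N$ be a basis of $W$, and put $U=U(\g)$ and $\xi_i=\xi(w_i)$. Consider the generic element of $W$ and its $p$-th power,
\[
a=\sum a_iw_i\in\g\otimes S,\qquad b=a^{[p]}\in\g\otimes S .
\]
By Lemma \ref{pres}, $a^p-b=\sum a_i^p\xi_i$ in $U\otimes S$. Also $[b,a]=(\ad a)^p(a)=0$.

We give each $a_i$ the degree $2/p$, so that $z_i=a_i^p$ has degree $2$. The cochain complexes below are graded by $\frac1p\mathbf Z$, with finite-dimensional components and differentials of degree one. Write $h(D)$ for the Hilbert series of the cohomology of a differential $D$, and $\preceq$ for coefficientwise inequality. Put
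\[
Q(t)=\big(1+t^{2/p}+\dots+t^{2(p-1)/p}\big)^N .
\]

\smallskip
\emph{Step 1. An explicit system of homotopies over $S$.}
Let $P=U\otimes\Lambda^\bullet\g$ be the Chevalley--Eilenberg resolution. For $x\in\g$ let $\iota_x(u\otimes\omega)=u\otimes x\wedge\omega$ and $\lambda_x=d\iota_x+\iota_xd$. Cartan's formula says that
\[
\lambda_x(u\otimes\omega)=ux\otimes\omega-u\otimes\ad_x\omega .
\]
Hence $[\lambda_x,\iota_y]=-\iota_{[x,y]}$, and so $\lambda=\lambda_a$ commutes with $d$, $\iota_a$ and $\iota_b$.

The two terms in Cartan's formula commute. Moreover $(\ad_a)^p=\ad_b$ on $\Lambda^\bullet\g\otimes S$, since both sides are derivations that agree on $\g$. Therefore
\begin{equation}\label{power}
\lambda^p-\lambda_b=\sum a_i^p\xi_i .
\end{equation}
Put
\[
D=d+\lambda^{p-1}\iota_a-\iota_b .
\]
The operators $\iota_a$ and $\iota_b$ anticommute and have square zero, so $D^2=\lambda^p-\lambda_b$. Thus $D$ is a system of homotopies over $S$.

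From now on the same letters denote the induced operators on
\[
C=\Hom_U(P,M)\otimes S=\Lambda^\bullet\g^*\otimes M\otimes S .
\]
Here $d$ raises the exterior degree by one, $\lambda$ preserves it, and $\iota_a$, $\iota_b$ lower it by one. Since the $\xi_i$ kill $M$, equation \eqref{power} becomes $\lambda^p=\lambda_b$, and $D^2=0$.

By Lemma \ref{shamash}, $(C,D)$ is isomorphic as a graded complex to the base change, from $k[z]$ to $S$, of a complex computing $\Ext_A^*(k,M)$. The ring $S$ is free over $k[z]$, with a basis whose degrees are counted by $Q(t)$. Hence
\begin{equation}\label{left}
h(D)=Q(t)\sum_i\dim\Ext_A^i(k,M)\,t^i .
\end{equation}

\smallskip
\emph{Step 2. Doubling.}
Two terms of $D$ lower the exterior degree, and we want to keep only $\iota_b$. Put $\delta=d-\iota_b$, so that $\delta^2=-\lambda^p$. Let $\widetilde C=C\oplus C$, with the degrees in the second summand raised by $1-2/p$. The operator
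\[
\widetilde D=\begin{pmatrix}\delta&\lambda^{p-1}\\ \lambda&-\delta\end{pmatrix}
\]
has degree one and square zero. The automorphisms
\[
T_1=\begin{pmatrix}1&0\\ \iota_a&1\end{pmatrix},\qquad
T_2=\begin{pmatrix}1&-\lambda^{p-2}\iota_a\\ 0&1\end{pmatrix}
\]
have degree zero. Using $\delta\iota_a+\iota_a\delta=D\iota_a+\iota_aD=\lambda$, we compute
\[
T_1^{-1}\widetilde D\,T_1=\begin{pmatrix}D&\lambda^{p-1}\\0&-D\end{pmatrix},\qquad
T_2^{-1}T_1^{-1}\widetilde D\,T_1T_2=\begin{pmatrix}D&0\\0&-D\end{pmatrix}.
\]
Therefore $h(\widetilde D)=(1+t^{1-2/p})\,h(D)$.

\smallskip
\emph{Step 3. Degeneration.}
Write $\widetilde D=\widetilde D_{-1}+\widetilde D_0+\widetilde D_1$, where $\widetilde D_j$ changes the exterior degree by $j$. Then $\widetilde D_{-1}$ is diagonal, with entries $-\iota_b$ and $\iota_b$. For $\tau\in k^*$, rescaling $\Lambda^j\g^*$ by $\tau^j$ conjugates $\tau\widetilde D$ to
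\[
\widetilde D_{-1}+\tau\widetilde D_0+\tau^2\widetilde D_1 .
\]
On each graded component the rank of this operator can only drop at $\tau=0$. Thus $h(\widetilde D)\preceq h(\widetilde D_{-1})$, that is,
\begin{equation}\label{middle}
(1+t^{1-2/p})\,h(D)\preceq(1+t^{1-2/p})\,h(\iota_b).
\end{equation}

\smallskip
\emph{Step 4. The Koszul complex.}
The complex $(C,\iota_b)$ is the tensor product of the vector space $M$ with the Koszul complex of the $N+r$ coordinates $b_j\in S$ of $b$. These are forms of degree $p$ in $N$ variables. Their only common zero is the origin, because $W\cap\Nil(L)=0$. So for a general basis of $\g$ the forms $b_1,\dots,b_N$ are a regular sequence. Their Koszul complex resolves $S/(b_1,\dots,b_N)$, whose Hilbert series is again $Q(t)$. Adding one more $b_j$ amounts to taking a mapping cone, which multiplies the bound for the Hilbert series by $1+t$. Hence
\begin{equation}\label{right}
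h(\iota_b)\preceq\dim M\cdot Q(t)\,(1+t)^r .
\end{equation}

By \eqref{middle} and \eqref{right}, all the series involved are finite sums. Evaluate \eqref{left}, \eqref{middle} and \eqref{right} at $t>0$, and divide by $(1+t^{1-2/p})Q(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{pres}, $\Nil(L)$ is a closed cone of dimension $c$ in $V$. A general subspace $W\subset V$ of codimension $c$ meets it only at the origin. So Proposition \ref{key} applies to $A=U(\g)/(\xi(W))$, with $r=n+c$. If $c=0$, then $A=u(L)$ and we are done.

In general $u(L)$ is the quotient of $A$ by a central regular sequence of length $c$. Apply Lemma \ref{shamash} to this quotient and filter the resulting complex by the degree in $z$. The associated graded complex has cohomology $\Ext_A^*(k,M)\otimes k[z_1,\dots,z_c]$. Hence for $0<t<1$,
\[
P_{L,M}(t)\le\frac{\dim M\cdot(1+t)^{n+c}}{(1-t^2)^c}=\dim M\cdot\frac{(1+t)^n}{(1-t)^c}.\qedhere
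\]
\end{proof}

Taking $n=0$ and $t=i/(i+c)$, we get a bound that depends neither on $p$ nor on $\dim L$.

\begin{corollary}
Let $L$ be a finite-dimensional restricted Lie algebra with $c=\dim\Nil(L)>0$. For every $i>0$ and every finite-dimensional module $M$,
\[
\dim H^i(L,M)\le\frac{(i+c)^{i+c}}{i^i\,c^c}\,\dim M .
\]
\end{corollary}

\section{Regular algebras and flat manifolds}

We now deduce Theorem \ref{regular} and then turn to groups. We use the theorem of Passman \cite{Pa} and Petrogradsky \cite{Pe}. It says that $u(L)$ satisfies a polynomial identity if and only if $L$ has restricted ideals $B\subset I$ such that $L/I$ and $B$ are finite-dimensional, $I/B$ is abelian, and $B$ is abelian with nilpotent $p$-map.

\begin{lemma}\label{cryst}
Let $\Nil(L)=0$. Under either assumption 1) or 2) of Theorem \ref{regular}, the algebra $L$ is crystallographic.
\end{lemma}

\begin{proof}
1) The algebra $L$ is finitely generated because $u(L)$ is. Since $\Nil(L)=0$, the ideal $B$ above vanishes, so $I$ is abelian. By Lemma \ref{fg} it is a finitely generated $k[F]$-module, so $I^{[p]}$ has finite codimension in $L$. For $x\in I$ we have $(\ad x)^2=0$ on $L$. Hence $I^{[p]}$ is central.

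2) Put $l_i=\dim L_i$, with $l_{i/p}=0$ when $p\nmid i$. The $p$-map $L_i\to L_{pi}$ is a homogeneous polynomial map that vanishes only at the origin, so it is finite. Hence $l_{pi}\ge l_i$, and the map is surjective when equality holds. The Hilbert series of $u(L)$ is
\[
\prod_i\Big(\frac{1-t^{pi}}{1-t^i}\Big)^{l_i}=\prod_i(1-t^i)^{-e_i},\qquad e_i=l_i-l_{i/p}\ge0 .
\]
Polynomial growth forces $e_i=0$ for all $i$ larger than some $m$. So $L$ is generated by $L_1,\dots,L_m$, and it is concentrated in the degrees $jp^s$ with $j\le m$. The gaps between these degrees tend to infinity. Thus for large $i$ the component $L_i$ commutes with $L_1,\dots,L_m$, and is therefore central.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
The algebra $u(L)$ is free over $u(L')$ for every restricted subalgebra $L'$. So $k$ has projective dimension at most $n$ over each $u(L')$. If $0\ne x\in\Nil(L)$, then $u(kx)=k[x]/(x^p)$, over which $k$ has infinite projective dimension. Hence $\Nil(L)=0$, and $L$ is crystallographic by Lemma \ref{cryst}. Taking for $L'$ the central subalgebra $Z$ from the proof of Lemma \ref{pres}, we see that the rank of $L$ is at most $n$.

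Since $u(L)$ is a Hopf algebra, $\Ext^i_{u(L)}(M,M')=H^i(L,\Hom_k(M,M'))$. Now apply Theorem \ref{main} with $c=0$ and $t=1$.
\end{proof}

Let $G$ be a $p$-adic analytic pro-$p$ group, with Jennings--Zassenhaus series $D_i$. Put
\[
L(G)=\bigoplus_i\,(D_i/D_{i+1})\otimes\overline{\mathbf F}_p,\qquad c(G)=\dim\Nil(L(G)).
\]
We use two standard facts. By Jennings and Quillen \cite{Qu}, $u(L(G))$ is the graded algebra $\gr\Fp[[G]]\otimes\overline{\mathbf F}_p$ of the filtration by powers of the augmentation ideal. By Lazard, $L(G)$ is a nilpotent Lie algebra (see \cite{La} and \cite[Chapter 11]{DDMS}).

\begin{corollary}\label{groups}
If $G$ has dimension $n$, then for $0<t<1$,
\[
\sum_i\dim H^i(G,\Fp)\,t^i\le\frac{(1+t)^n}{(1-t)^{c(G)}} .
\]
\end{corollary}

\begin{proof}
As a restricted Lie algebra, $L(G)$ is generated by its finite-dimensional first component. By nilpotence this component generates a finite-dimensional Lie subalgebra. The iterated $p$-th powers of a basis of that subalgebra span $L(G)$, and all but finitely many of them are central. So $L(G)$ is crystallographic.

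Let $\mathfrak m$ be the augmentation ideal of $\Fp[[G]]$. Let $J$ be the ideal generated by the augmentation ideal of an open normal uniform subgroup $H$. Then $\mathfrak m^e\subset J\subset\mathfrak m$ for some $e$, and $J^s$ has codimension $[G:H]\binom{s+n-1}{n}$ by \cite[Chapter 7]{DDMS}. Hence $L(G)$ has rank $n$.

The filtration of $\Fp[[G]]$ is complete and its graded algebra is noetherian. So a minimal graded free resolution of $\Fp$ over $\gr\Fp[[G]]$ lifts to a free resolution over $\Fp[[G]]$ with the same ranks. Thus $\dim H^i(G,\Fp)\le\dim H^i(L(G),\overline{\mathbf F}_p)$, and Theorem \ref{main} applies.
\end{proof}

\begin{corollary}\label{flat}
Let $X$ be a closed flat $n$-manifold. Let $\Pi\subset\pi_1(X)$ be the preimage of a Sylow $p$-subgroup of the holonomy group, and let $G$ be the pro-$p$ completion of $\Pi$. If $c(G)=0$, for instance if $\gr\Fp[[G]]\otimes\overline{\mathbf F}_p$ has no zero divisors, then
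\[
\sum_i\dim H^i(X,\Fp)\le2^n .
\]
\end{corollary}

\begin{proof}
By transfer, $H^*(X,\Fp)$ embeds into $H^*(\Pi,\Fp)$. The groups $\Pi$ and $G$ are extensions of the same finite $p$-group by $\mathbf Z^n$ and $\mathbf Z_p^n$ respectively. The Hochschild--Serre spectral sequence therefore gives $H^*(\Pi,\Fp)=H^*(G,\Fp)$. Now let $t\to1$ in Corollary \ref{groups}.
\end{proof}

We have not been able to remove the hypothesis $c(G)=0$. One cannot simply replace $c(G)$ in Corollary \ref{groups} by the maximal rank of an elementary abelian subgroup. For the quaternion group of order $8$ this rank is one, while the Poincar\'e series over $\mathbf F_2$ is
\[
\frac{1+t+t^2}{(1-t)(1+t^2)}>\frac1{1-t}\qquad(0<t<1).
\]
So Theorem \ref{main} has no literal analogue for groups with torsion.

\end{document}
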